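# Higher-order termination by first-order means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Termination analysis of higher-order rewriting has needed techniques of its own, and these involve a trade-off. Static dependency pairs are incomplete and restrict the types, while dynamic ones may collapse to variables. We show that termination is exactly a first-order problem for all left-linear higher-order rewrite systems whose rules do not look inside functions, at every order. A polynomial-size, rule-by-rule translation preserves and reflects termination. Ordinary first-order dependency pairs are therefore sound and complete for these systems.

We also determine when the λ-abstractions in start terms can be replaced by finitely many combinators. In the presence of non-deterministic choice, a computable set always suffices. As a result, $\mathcal C_\epsilon$-termination is decidable for left-linear growing systems of every order. Without choice no such set is computable: termination is undecidable already for orthogonal second-order systems over finite data.

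## 1 Introduction

Higher-order term rewriting combines pattern matching with the simply typed λ-calculus, and underlies both functional programming and equational reasoning in higher-order logic. In the first-order case, the leading method for deciding whether a system terminates is the *dependency pair (DP) approach* [1] and the framework built on it [11]. It applies to every system and loses no information.

No single higher-order method shares these advantages. *Static* DPs [9, 19] look like first-order ones, but they require a restriction on types and may admit chains for terminating systems. *Dynamic* DPs [18, 26] need no such restriction, but they include collapsing pairs, which block several of the best techniques. Fuhs and Kop [8] place both styles in one framework for algebraic functional systems with meta-variables (AFSMs). A pattern higher-order rewrite system (HRS) can be analysed in that framework only through a translation that may introduce non-termination. They leave a complete analysis of HRSs of order three and above as future work.

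In this paper we ask how much of higher-order termination is really higher-order. We mainly consider *opaque* HRSs. These are the left-linear systems whose rules may pass, store and apply functions, but never inspect their bodies. They include Gödel's T, ordinal recursion, the usual encoding of the untyped λ-calculus, and simply typed functional programs. We prove the following.

1. Every finite opaque HRS has a first-order translation of polynomial size that terminates if and only if the HRS does (Thm. 3.4). This gives a sound and complete method with ordinary, non-collapsing DPs, at every order and without any restriction on types.
2. For every finite HRS with non-deterministic choice, opaque or not, it suffices to consider start terms built from finitely many combinators. These depend only on the signature (Thm. 4.2).
3. For left-linear growing HRSs of any order, $\mathcal C_\epsilon$-termination is decidable (Cor. 4.5).
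4. Termination itself is undecidable for growing HRSs, even orthogonal second-order ones that compute only on finitely many constants (Thm. 4.6). So the choice rules in 2 and 3 cannot be dropped.

The common difficulty is that termination quantifies over *all* start terms. The rules contain finitely many abstractions, but start terms contain arbitrary ones, with arbitrarily many variables in scope.

The results are theoretical and have not been implemented. The translation does not cover non-left-linear rules or matching below a binder, so it answers the question of [8] for opaque systems only.

**Related Work.** Termination of finite first-order systems is $\Pi^0_2$-complete [6], so some computable reduction to first-order termination exists for abstract reasons. Ours keeps the structure of the system. It translates each rule separately and leaves first-order rules unchanged.

The translation is based on defunctionalisation [25]. Related translations are used for programs with a fixed evaluation strategy and first-order inputs [2], and Kuwahara et al. [20] give a relatively complete termination method for call-by-value programs. Explicit substitutions give first-order presentations of higher-order rewriting, with preservation of termination for a restricted class [3]. In [7], first-order tools handle the first-order part of a system. Several methods avoid abstractions altogether [10, 14]. Opaque systems are close to the *local* systems of [18].

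Our main tool is an intersection type system in which patterns act as types, as in [4]. Deciding properties of *one* term over finite data is the subject of higher-order model checking [24], and the greatest fixed point in Thm. 4.4 follows Kobayashi [17]. Growing systems were introduced in [15]. Nagaya and Toyama [23] decide termination for the almost orthogonal first-order ones. The notion of $\mathcal C_\epsilon$-termination goes back to Gramlich [12].

In the pure λ-calculus, the inhabitants of a type need not be finitely generated [16]. Thm. 4.2 avoids this by using choice to merge all variables of one type, an idea familiar from the total discharge convention [27]. The encoding in Thm. 4.6 adapts the ideas of Loader [21] and Urzyczyn [28]. The new obstacle there is that start terms may use all constants and auxiliary symbols of the system.

The paper is organised as follows. Sec. 2 introduces HRSs and our type system. Sec. 3 presents the translation. Sec. 4 treats finite bases and decidability, and Sec. 5 concludes. Proofs that are omitted or sketched in the text are given in full in the appendix.

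## 2 Preliminaries

### 2.1 Higher-order rewriting using HRSs

Simple types are built from sorts $\iota,\kappa$. The *argument types* of $\sigma_1\to\dots\to\sigma_n\to\iota$ are the $\sigma_i$. Terms are simply typed λ-terms over function symbols and variables. They are always η-long and, unless stated otherwise, identified with their β-normal forms. We write a variable or symbol for its η-long form.

**Definition 2.1 (HRS [22]).** A *rule* is a pair $\ell\Rightarrow r$ of terms of the same sort. Its free variables are called *meta-variables*. We require that $\ell=\mathsf f\,\ell_1\cdots\ell_n$, that meta-variables in $\ell$ are applied only to distinct bound variables, and that all meta-variables of $r$ occur in $\ell$. An *HRS* $\mathcal R$ is a set of rules, here always finite and non-empty. It rewrites $C[\ell\gamma]\Rightarrow C[r\gamma]$ at any position, also below a λ.

A symbol is *defined* if it heads a left-hand side. An HRS is *second-order* if all arguments of its symbols are of base type or are functions on base types. We use the following result of Mayr and Nipkow [22]:

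> **(S)** If $s\Rightarrow^* t$ and $\gamma(x)\Rightarrow^*\delta(x)$ for all $x$, then $s\gamma\Rightarrow^* t\delta$.

**Definition 2.2 (Opaque).** A *simple pattern* is either a meta-variable of any type, or a base-type term $\mathsf g\,p_1\cdots p_n$ in which all $p_i$ are simple patterns. An HRS is *opaque* if, in every left-hand side $\mathsf f\,\ell_1\cdots\ell_n$, all $\ell_i$ are simple patterns and no meta-variable occurs twice.

Right-hand sides, overlaps and types are unrestricted. For instance, these rules are opaque:
$$\mathsf{map}\ F\ (\mathsf{cons}\ H\ T)\Rightarrow\mathsf{cons}\ (F\ H)\ (\mathsf{map}\ F\ T),\qquad \mathsf{ap}\ (\mathsf{lm}\ F)\ X\Rightarrow F\ X .$$

**Example 2.3.** Let $\mathsf a:\iota$, $\mathsf c:\kappa$, $\mathsf d:\kappa\to\iota$ and $F:\iota\to\kappa$. Consider the following rules of sort $\iota$:
$$\mathsf f\ F\Rightarrow\mathsf t\ (F\ \mathsf a)\ F,\qquad \mathsf t\ \mathsf c\ F\Rightarrow\mathsf d\ (F\ (\mathsf f\ F)).$$
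This HRS terminates (Appendix C.1). In the corresponding AFSM, terms need not be β-normal. There, for $F=\lambda y.(\lambda x.\mathsf c)\,y$, the term $\mathsf f\,F$ reduces to $\mathsf d\,((\lambda x.\mathsf c)\,(\mathsf f\,F))$, which contains it. So, contrary to a remark in [8], the passage to AFSMs is incomplete already at second order.

### 2.2 Ground terms and descents

Let $T$ be the least set of types that is closed under taking argument types and contains:

- the sorts of $\mathcal R$;
- the types $\kappa\to\iota\to\iota$ over these sorts;
- the argument types of the symbols of $\mathcal R$.

Let $\mathcal F_0$ consist of the symbols of $\mathcal R$ and a fresh symbol $\bot_\sigma:\sigma$ for each $\sigma\in T$. A *ground term* is a closed base-type term over $\mathcal F_0$. All variables and arguments in ground terms and in rules have types in $T$.

**Lemma 2.4.** *Every non-terminating HRS has a non-terminating ground term.*

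**Definition 2.5 (Descent).** For a ground term $t=\mathsf f\,s_1\cdots s_n$, write $t\rhd s_i\,\vec\bot$, where $s_i$ is applied to $\bot$-symbols until it has base type. A *root step* leads from $t$ to $r\gamma$ if $\mathsf f\,\vec\ell\Rightarrow r$ is a rule, $s_i\Rightarrow^*\ell_i\gamma$ for all $i$, and $\gamma(\ell_i)=s_i$ whenever $\ell_i$ is a meta-variable. A *descent* is an infinite sequence of $\rhd$-steps and root steps.

A $\rhd$-step decreases the size of the term, so every descent contains infinitely many root steps.

**Lemma 2.6.** *For opaque $\mathcal R$ and ground $t$, the following are equivalent: (i) $t$ is non-terminating; (ii) $t$ starts a descent; (iii) $t$ starts an infinite $(\Rightarrow\cup\rhd)$-sequence.*

### 2.3 Behaviours

Instead of computability, we use a description of what a term *can* do. In this subsection $\mathcal R$ is opaque, and terms need not be β-normal.

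**Definition 2.7 (Behaviours).** Let $B,C$ range over finite sets of behaviours of one type.

- The behaviours of a sort $\iota$ are $\langle k\rangle$ for $k\in\mathbb N$, and the *shapes* $\mathsf g\,B_1\cdots B_n$, where $\mathsf g:\sigma_1\to\dots\to\sigma_n\to\iota$ and $B_i$ has type $\sigma_i$.
- The behaviours of $\sigma\to\tau$ are $B\rightarrowtail b$, with $B$ of type $\sigma$ and $b$ of type $\tau$.

An environment assigns a finite set of behaviours to each variable, by default $\emptyset$. For simple patterns, put $Z[\Delta]=\Delta(Z)$ and $(\mathsf g\,p_1\cdots p_n)[\Delta]=\{\mathsf g\,p_1[\Delta]\cdots p_n[\Delta]\}$. We write $t:B$ if $t:b$ for all $b\in B$. The judgement $\Gamma\vdash t:b$ is generated by these clauses:

- **(Var)** $x:b$ if $b\in\Gamma(x)$.
- **(Abs)** $\lambda x.u:B\rightarrowtail b$ if $\Gamma,x{:}B\vdash u:b$.
- **(App)** $s\,t:b$ if $s:B\rightarrowtail b$ and $t:B$.
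- **(Zero)** $t:\langle0\rangle$ for every $t$ of base type.
- **(Shape)** $\mathsf g:B_1\rightarrowtail\dots\rightarrowtail B_n\rightarrowtail\mathsf g\,\vec B$.
- **(Sub)** $\mathsf f:B_1\rightarrowtail\dots\rightarrowtail B_n\rightarrowtail\langle k\rangle$ if some $B_i$ contains a behaviour $C_1\rightarrowtail\dots\rightarrowtail C_q\rightarrowtail\langle k\rangle$ with $\vdash\bot:C_j$ for all $j$.
- **(Rule)** $\mathsf f:\ell_1[\Delta]\rightarrowtail\dots\rightarrowtail\ell_n[\Delta]\rightarrowtail b$ if $\mathsf f\,\vec\ell\Rightarrow r$ is a rule, $\Delta\vdash r:b'$, and either $b=b'$, or $b'=\langle k\rangle$ and $b=\langle k+1\rangle$.

**Lemma 2.8.**

1. *$\Gamma\vdash u[x:=v]:b$ iff there is $B$ with $\Gamma\vdash v:B$ and $\Gamma,x{:}B\vdash u:b$.*
2. *Behaviours are invariant under β-reduction and β-expansion.*
3. *If $s\Rightarrow t$, then every behaviour of $t$ is a behaviour of $s$.*
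4. *A non-terminating ground term has the behaviour $\langle k\rangle$ for every $k$.*

## 3 First-order dependency pairs for higher-order rules

Fix an opaque HRS $\mathcal R$. We construct a many-sorted first-order system $\mathit{FO}(\mathcal R)$, whose rewrite relation is written $\to$.

### 3.1 Translating the rules

Functions are represented by closures. Two points need care. An argument of a *variable* may be erased by β-normalisation, so it must not be reducible until it is used. An argument of a *function symbol* is reducible even below its binders, so its body must remain exposed.

Besides the sorts of $\mathcal R$, we use a closure sort $[\sigma]$ for each $\sigma\in T$, including base types. The sorts are assigned as follows.

- An argument of a symbol in $\mathcal F_0$, or a meta-variable, keeps its sort if it has base type. Otherwise it has sort $[\sigma]$, where $\sigma$ is its type. Left-hand sides thus become first-order terms as they stand.
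- A bound variable of type $\sigma$ always has sort $[\sigma]$.
- For $\sigma=\sigma_1\to\dots\to\sigma_n\to\iota$ in $T$, with $n\ge0$, there is a symbol $@:[\sigma]\times[\sigma_1]\times\dots\times[\sigma_n]\to\iota$.
- For all sorts $\iota,\kappa$ of $\mathcal R$ there is a symbol $\mathsf{keep}:\iota\times\kappa\to\iota$.

**Definition 3.1 (Closures).** For an argument $s=\lambda\vec x.u$, where $u$ has base type and $\vec x$ may be empty, let $\ulcorner s\urcorner=\mathsf L_s(\vec y)$. Here $\mathsf L_s$ is a fresh constructor and $\vec y$ lists the free variables and meta-variables of $s$. Write $\mathsf o_\sigma$ for the constant $\ulcorner\bot_\sigma\urcorner$.

For $\mathsf f\in\mathcal F_0$ with functional argument positions $i_1,\dots,i_q$, put
$$\mathsf f\{\vec a\}=\mathsf{keep}(\cdots\mathsf{keep}(\mathsf f(\vec a),@(a_{i_1},\vec{\mathsf o}))\cdots,@(a_{i_q},\vec{\mathsf o})).$$
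Terms of base type are translated as follows:

- $[\![X]\!]=X$ for a meta-variable $X$ of base type.
- $[\![h\,s_1\cdots s_n]\!]=@(h,\ulcorner s_1\urcorner,\dots,\ulcorner s_n\urcorner)$ if $h$ is a variable or a functional meta-variable.
- $[\![\mathsf f\,s_1\cdots s_n]\!]=\mathsf f\{a_1,\dots,a_n\}$, where $a_i=[\![s_i]\!]$ if $s_i$ has base type, and $a_i=\ulcorner s_i\urcorner$ otherwise.

The *main rules* are $\ell\to[\![r]\!]$ for $\ell\Rightarrow r\in\mathcal R$. The *closure rules* are $\mathsf{keep}(X,Y)\to X$ and
$$@(\ulcorner\lambda\vec x.u\urcorner,\vec x)\to[\![u]\!]$$
for each $\mathsf o_\sigma$ and each closure that arises in the process.

**Example 3.2.** The rule for $\mathsf{map}$ becomes
$$\mathsf{map}(F,\mathsf{cons}(H,T))\to\mathsf{cons}\big(@(F,\mathsf L_1(H)),\ \mathsf{keep}(\mathsf{map}(\mathsf L_2(F),T),@(\mathsf L_2(F),\mathsf o))\big),$$
with closure rules $@(\mathsf L_1(H))\to H$, $\ @(\mathsf L_2(F),x)\to@(F,\mathsf L_3(x))$ and $@(\mathsf L_3(x))\to@(x)$.

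### 3.2 Translating the start terms

The rules so far account only for the abstractions that occur in $\mathcal R$. That is not enough. The rule for $\mathsf{ap}$ is non-terminating because a start term may contain $\lambda y.\mathsf{ap}\ y\ y$.

**Definition 3.3 (Interpreter).** We add a sort of indices with constructors $\mathsf 0,\mathsf s$. For each $\sigma\in T$ we add a sort of stacks over $[\sigma]$, with constructors $\mathsf{empty},\mathsf{push}$. For each sort of $\mathcal R$ we add a sort of *codes*. Codes are built from constructors $\mathsf c_{\mathsf f}(P_1,\dots,P_n)$ for $\mathsf f\in\mathcal F_0$ and $\mathsf v_\sigma(I,P_1,\dots,P_n)$ for $\sigma\in T$, where $P_i$ codes the body of the $i$-th argument.

Let $\vec E$ contain one stack $E_\sigma$ for each $\sigma\in T$. Let $\vec E+\vec x$ be the result of pushing each variable in $\vec x$ onto the stack for its type. With constructors $\mathsf{clo}$ of the sorts $[\sigma]$, the *interpreter* consists of the rules
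$$\begin{aligned}
@(\mathsf{clo}(P,\vec E),\vec x)&\to\mathsf{ev}(P,\vec E+\vec x)\\
\mathsf{ev}(\mathsf c_{\mathsf f}(\vec P),\vec E)&\to\mathsf f\{a_1,\dots,a_n\}\\
\mathsf{ev}(\mathsf v_\sigma(I,\vec P),\vec E)&\to@(\mathsf{get}(I,E_\sigma),\mathsf{clo}(P_1,\vec E),\dots,\mathsf{clo}(P_n,\vec E))\\
\mathsf{get}(\mathsf 0,\mathsf{push}(X,E))&\to X\\
\mathsf{get}(\mathsf s(I),\mathsf{push}(X,E))&\to\mathsf{get}(I,E).
\end{aligned}$$
Here $a_i=\mathsf{ev}(P_i,\vec E)$ at base-type positions and $a_i=\mathsf{clo}(P_i,\vec E)$ at the others. The system $\mathit{FO}(\mathcal R)$ consists of the main rules, the closure rules and the interpreter.

A ground term $t$ has a code $\mathit{code}(t)$, in which variables are de Bruijn indices counted separately for each type.

The system $\mathit{FO}(\mathcal R)$ has polynomial size. First-order rules appear in it unchanged, and the interpreter depends only on the signature.

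### 3.3 The main result

**Theorem 3.4.** *A finite opaque HRS $\mathcal R$ terminates if and only if $\mathit{FO}(\mathcal R)$ terminates. Moreover, a ground term $t$ terminates if and only if $\mathsf{ev}(\mathit{code}(t),\vec{\mathsf{empty}})$ does.*

*Proof sketch.* Steps below a λ cannot be simulated directly, since closures are inert. Instead, we show that the translation of a term realises all behaviours of that term. By Lemma 2.8(4), the translation of a non-terminating term then has arbitrarily long reductions.

For the converse, we unfold a sequence of minimal non-terminating first-order terms into a $(\Rightarrow\cup\rhd)$-sequence. Minimality ensures that the sequence never enters an environment, where erased terms may be stored. Termination of β ensures that the unfolded sequence is infinite. The full proof is in Appendix B. ∎

**Corollary 3.5.** *A finite opaque HRS $\mathcal R$ terminates if and only if the first-order dependency pairs of $\mathit{FO}(\mathcal R)$ admit no infinite well-sorted chain. If $\mathcal R$ is orthogonal, this is also equivalent to innermost termination of $\mathit{FO}(\mathcal R)$.*

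*Proof.* A first-order system terminates iff it has no infinite chain [1], and the proof of this fact respects sorts. If $\mathcal R$ is orthogonal, then so is $\mathit{FO}(\mathcal R)$. In an orthogonal first-order system, a term terminates iff it is innermost terminating [13]. ∎

Thus every first-order technique for termination applies to opaque HRSs without a new soundness proof. So does every technique for non-termination whose witnesses are well-sorted.

## 4 Finite bases and decidability

The interpreter uses unbounded stacks, even if $\mathcal R$ computes only on finitely many constants. We now ask whether finitely many combinators could take its place.

### 4.1 Finite bases

**Definition 4.1.** A finite set $\mathcal B$ of closed terms is a *basis* for $\mathcal R$ if $\mathcal R$ terminates whenever all base-type terms built from $\mathcal B$ by application terminate.

An HRS *has choice* if, for each of its sorts $\iota$, it contains rules $\mathsf p_\iota\,X\,Y\Rightarrow X$ and $\mathsf p_\iota\,X\,Y\Rightarrow Y$. It is *$\mathcal C_\epsilon$-terminating* if it terminates after these rules are added for fresh symbols $\mathsf p_\iota$.

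Every HRS has some basis: either the empty set, or a single non-terminating ground term. The question is whether one can be computed.

**Theorem 4.2.** *From the signature of a finite HRS with choice, one can compute a basis for it.*

*Proof.* Let $\vec e$ contain one variable $e_\sigma:\sigma$ for each $\sigma\in T$. For $x:\sigma$, let $\vec e\oplus x$ be $\vec e$ with $e_\sigma$ replaced by $\lambda\vec y.\mathsf p\,(x\,\vec y)\,(e_\sigma\,\vec y)$. This term reduces both to $x$ and to $e_\sigma$. For $h\in\mathcal F_0\cup\{\vec e\}$ with $n$ arguments, define
$$B_h=\lambda P_1\dots P_n\,\vec e.\ h\ (\lambda\vec x_1.P_1\,(\vec e\oplus\vec x_1))\cdots(\lambda\vec x_n.P_n\,(\vec e\oplus\vec x_n)).$$
Let $\mathcal B$ consist of all $B_h$ and all $\bot_\sigma$.

For a subterm $u=h\,(\lambda\vec x_1.u_1)\cdots(\lambda\vec x_n.u_n)$ of a ground term, put $u^{\mathcal B}=B_{h'}\,u_1^{\mathcal B}\cdots u_n^{\mathcal B}$. Here $h'=h$ if $h$ is a symbol, and $h'=e_\sigma$ if $h$ is a variable of type $\sigma$.

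We claim that $u^{\mathcal B}\,\vec w\Rightarrow^*u$ whenever $w_\sigma\Rightarrow^*x$ for every free variable $x:\sigma$ of $u$. The tuple $\vec w\oplus\vec x_i$ satisfies this hypothesis for $u_i$, so the claim follows by induction on $u$, using (S).

Hence every ground term $t$ is a reduct of $t^{\mathcal B}\,\vec\bot$. We conclude by Lemma 2.4. ∎

### 4.2 Growing systems

**Definition 4.3.** An opaque HRS is *growing* if, in every rule $\mathsf f\,\ell_1\cdots\ell_n\Rightarrow r$, each meta-variable of $r$ is one of the $\ell_i$.

For first-order systems, these are the left-linear growing systems of [23]. In general, the class includes all non-deterministic higher-order programs with arbitrary recursion over finite enumeration types.

**Theorem 4.4.** *Given a growing HRS, it is decidable whether a given ground term terminates. Given also a finite set $\mathcal B$ of closed terms, it is decidable whether all base-type terms built from $\mathcal B$ by application terminate.*

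*Proof sketch.* Only finitely many shapes matter, and the behaviours $\langle k\rangle$ can be replaced by a single behaviour $\infty$, defined as a greatest fixed point. Each type then has finitely many behaviours, and the behaviours of an application are computable from those of its parts. The full proof is in Appendix C. ∎

**Corollary 4.5.** *$\mathcal C_\epsilon$-termination is decidable for growing HRSs of every order. Termination is decidable for left-linear growing first-order systems.*

*Proof.* The choice rules are growing, so the first claim follows from Thms. 4.2 and 4.4. For the second, let $\mathcal B$ consist of the function symbols and one fresh constant of each sort. ∎

### 4.3 Undecidability without choice

**Theorem 4.6.** *Termination is undecidable for orthogonal second-order growing HRSs. This holds even if every argument of a left-hand side is a constant or a meta-variable, and only one rule is recursive.*

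We reduce from the following undecidable problem (see [5]). Given an alphabet $\Sigma\supseteq\{0,1\}$ and finitely many string rewrite rules of the form $ab\leadsto cd$, is there an $n\ge1$ with $0^n\leadsto^*1^n$?

We use four sorts:

- $\mathsf{sel}$, with constants $\mathsf{lt},\mathsf{eq},\mathsf{gt}$;
- $\mathsf{sym}$, with constants $\Sigma\cup\{\mathsf{beg},\mathsf{end}\}$;
- $\mathsf{res}$, with constants $\mathsf{first},\mathsf{inner},\mathsf{last}$;
- $\mathsf{top}$, the result sort of $\mathsf{run}$.

For constants $s,s':\mathsf{sel}$, the term $\mathsf{init}\ s\ s'$ rewrites to $\mathsf{beg}$ if $s=s'=\mathsf{lt}$, to $\mathsf{end}$ if $s=s'=\mathsf{gt}$, and to $0$ otherwise. Each string rule $\rho=(ab\leadsto cd)$ contributes
$$\begin{aligned}
\mathsf{step}_\rho\ \mathsf{lt}\ \mathsf{lt}\ e&\Rightarrow e\quad(e\in\Sigma\cup\{\mathsf{beg}\}) &\mathsf{step}_\rho\ \mathsf{eq}\ \mathsf{lt}\ a&\Rightarrow c\\
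\mathsf{step}_\rho\ \mathsf{gt}\ \mathsf{gt}\ e&\Rightarrow e\quad(e\in\Sigma\cup\{\mathsf{end}\}) &\mathsf{step}_\rho\ \mathsf{gt}\ \mathsf{eq}\ b&\Rightarrow d.
\end{aligned}$$
With $F:\mathsf{sel}\to\mathsf{res}$, the remaining rules are
$$\begin{aligned}
\mathsf{fin}\ \mathsf{beg}&\Rightarrow\mathsf{first}&\mathsf{split}\ \mathsf{lt}\ F&\Rightarrow\mathsf{pass}\ (F\ \mathsf{lt})&\mathsf{pass}\ \mathsf{first}&\Rightarrow\mathsf{first}\\
\mathsf{fin}\ 1&\Rightarrow\mathsf{inner}&\mathsf{split}\ \mathsf{eq}\ F&\Rightarrow\mathsf{pass}\ (F\ \mathsf{lt})&\mathsf{pass}\ \mathsf{inner}&\Rightarrow\mathsf{inner}\\
\mathsf{fin}\ \mathsf{end}&\Rightarrow\mathsf{last}&\mathsf{split}\ \mathsf{gt}\ F&\Rightarrow\mathsf{both}\ (F\ \mathsf{eq})\ (F\ \mathsf{gt})&\mathsf{both}\ \mathsf{inner}\ \mathsf{last}&\Rightarrow\mathsf{last}
\end{aligned}$$
$$\mathsf{run}\ \mathsf{first}\ \mathsf{inner}\ \mathsf{last}\ F\Rightarrow\mathsf{run}\ (F\ \mathsf{lt})\ (F\ \mathsf{eq})\ (F\ \mathsf{gt})\ F.$$

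*Proof sketch.* The system is non-terminating exactly if some $F$ passes the three tests of $\mathsf{run}$. Each use of $\mathsf{split}$ inside $F$ binds a new variable and adds one test, so the number of tests is unbounded. The tests play the role of positions in a string, and one term must pass all of them. Such a term has to spell out a derivation $0^n\leadsto^*1^n$. The full proof is in Appendix D. ∎

**Corollary 4.7.** *No algorithm computes a basis for every orthogonal second-order growing HRS.*

*Proof.* By Thm. 4.4, such an algorithm would decide termination. ∎

## 5 Conclusions and Future Work

For opaque systems of any order, termination is equivalent to termination of a closely related first-order system. Collapsing pairs, restrictions on types and loss of completeness can therefore all be avoided at once. What abstractions add is an unbounded supply of variables in start terms. This alone makes termination undecidable over finite data. Choice removes the effect, which separates $\mathcal C_\epsilon$-termination from termination in terms of decidability.

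**Future work.** It remains to extend the translation to rules that compare terms or match below binders, where closures would have to be opened with distinct names. Exactness also does not mean that current tools will succeed on $\mathit{FO}(\mathcal R)$. A first-order proof has to account for β-reduction at the types in $T$, which static DPs obtain from computability. Processors tailored to the interpreter rules are a natural next step.

## A Ground terms, descents and behaviours

**Proof of Lemma 2.4.** Take a non-terminating term and remove its leading abstractions. Replace the symbols that do not occur in $\mathcal R$ by free variables. Replace the sorts that do not occur in $\mathcal R$ by one that does. The infinite reduction is preserved.

For $\sigma=\sigma_1\to\dots\to\sigma_n\to\iota$, define a closed term over $\mathcal F_0$ by induction on $\sigma$:
$$D_\sigma=\lambda\vec x.\ \bot\,(x_1\vec D)\,(\cdots(\bot\,(x_n\vec D)\,\bot_\iota)\cdots).$$
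Here the binary symbols $\bot$ have types of the form $\kappa\to\iota\to\iota$. Substitute $D_\sigma$ for every free variable of type $\sigma$.

Applying $D_\sigma$ retains the body of each argument exactly once, and only substitutes further $D$-terms for its bound variables. So a step $C[\ell\gamma]\Rightarrow C[r\gamma]$ becomes a step $C'[\ell\gamma']\Rightarrow C'[r\gamma']$. The resulting ground term is therefore non-terminating. ∎

**Proof of Lemma 2.6.** Opaque left-hand sides are linear and test only for symbols of $\mathcal R$. Hence $u$ and $u[\vec x:=\vec\bot]$ have the same redex positions, and contracting a redex commutes with this substitution. Two facts follow:

(a) $s$ terminates iff $s\,\vec\bot$ terminates;

(b) $\rhd\cdot\Rightarrow\ \subseteq\ \Rightarrow\cdot\rhd$.

Since $\rhd$ is well-founded, (b) shows that (iii) implies (i). Clearly (ii) implies (iii).

To obtain (ii) from (i), we show that every non-terminating $t=\mathsf f\,\vec s$ has a non-terminating successor. If some $s_i$ is non-terminating, take $s_i\,\vec\bot$, using (a). Otherwise, an infinite reduction eventually takes a step at the root. So $s_i\Rightarrow^*\ell_i\gamma'$ for all $i$, with $r\gamma'$ non-terminating. Let $\gamma$ agree with $\gamma'$, except that $\gamma(\ell_i)=s_i$ if $\ell_i$ is a meta-variable. By linearity this gives a root step, and $r\gamma\Rightarrow^*r\gamma'$ by (S). ∎

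**Proof of Lemma 2.8.**

(1) From left to right, let $B$ collect the behaviours that the derivation assigns to the substituted copies of $v$, and replace these subderivations by (Var). From right to left, replace each use of (Var) for $x$ by the corresponding derivation for $v$.

(2) By (1), a redex and its contractum have the same behaviours in every environment. The behaviours of a compound term depend only, and monotonically, on those of its immediate subterms.

(3) By that monotonicity, it suffices to treat a step $\ell\gamma\Rightarrow r\gamma$. Suppose $r\gamma:b$. By (1) and (2) there is $\Delta$ with $\Delta\vdash r:b$ and $\gamma(Z):\Delta(Z)$ for all $Z$. Induction on $\ell_i$, using (Shape), gives $\ell_i\gamma:\ell_i[\Delta]$. So $\ell\gamma:b$ by (Rule). If $b=\langle k\rangle$, we also obtain $\ell\gamma:\langle k+1\rangle$.

(4) Take a prefix of a descent that contains $k$ root steps. Its last term has the behaviour $\langle0\rangle$. Going backwards, a root step raises the number by one, by (3) and its proof. For a $\rhd$-step, suppose $s_i\,\vec\bot:\langle j\rangle$ with $j>0$. By (2), $s_i:\vec C\rightarrowtail\langle j\rangle$ for some sets $\vec C$ of behaviours of $\vec\bot$. So $\mathsf f\,\vec s:\langle j\rangle$ by (Sub). The case $j=0$ holds by (Zero). ∎

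## B The translation: the main result

### B.1 From $\mathcal R$ to $\mathit{FO}(\mathcal R)$

By Lemma 2.4, let $t$ be a non-terminating ground term.

**Closures for the start term.** We extend Def. 3.1 to the subterms of $t$, this time with
$$\ulcorner\lambda\vec x.u\urcorner=\mathsf{clo}(\mathit{code}(u),\vec E),$$
where $\vec E$ lists the variables in scope outside $\lambda\vec x$, innermost first. Induction on $u$ shows $\mathsf{ev}(\mathit{code}(u),\vec E+\vec x)\to^*[\![u]\!]$. Thus both kinds of closure satisfy
$$@(\ulcorner\lambda\vec x.u\urcorner,\vec x)\to^*[\![u]\!].\tag{$*$}$$

**Realisation.** We define $a\models b$ for first-order terms $a$ by induction on $b$. For $a$ of a sort of $\mathcal R$:

- $a\models\langle k\rangle$ if $a$ starts a reduction of length $k$;
- $a\models\mathsf g\,\vec B$ if $a\to^*\mathsf g(a_1,\dots,a_n)$ with $a_i\models B_i$ for all $i$.

For $a$ of a closure sort, $n\ge0$ and $b$ of base type:

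- $a\models B_1\rightarrowtail\dots\rightarrowtail B_n\rightarrowtail b$ if $@(a,a_1,\dots,a_n)\models b$ for all $a_i\models B_i$ of the appropriate closure sorts.

If $a\to a'$ and $a'\models b$, then $a\models b$. We write $\theta\models\Gamma$ if $\theta(x)\models\Gamma(x)$ for all $x$.

**Lemma B.1.** *Let $\theta\models\Gamma$. Let $u$ be a base-type subterm and $s$ an argument occurring in $t$, in a right-hand side, or in some $\bot_\sigma$, where $s=\bot_\sigma$ is also allowed. Then $\Gamma\vdash u:b$ implies $[\![u]\!]\theta\models b$, and $\Gamma\vdash s:b$ implies $\ulcorner s\urcorner\theta\models b$.*

*Proof.* By induction on the derivation. The claim for $s=\lambda\vec x.u$ follows from the claim for $u$ by $(*)$. For $u$, the cases of (Zero) and of a base-type meta-variable are immediate.

Otherwise $u=h\,s_1\cdots s_n$ with $h:\vec B\rightarrowtail b$ and $s_i:B_i$. If $h$ is a variable or a functional meta-variable, we use $\theta\models\Gamma$ and $\ulcorner s_i\urcorner\theta\models B_i$.

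If $h=\mathsf f$, then $[\![u]\!]\theta=\mathsf f\{\vec a\}\to^*\mathsf f(\vec a)$, and $a_i\models B_i$ by the induction hypothesis. Consider the clause used for $\mathsf f$.

- **(Shape).** The claim holds by definition.
- **(Sub).** If position $i$ has base type, then $a_i\models\langle k\rangle$. Otherwise, the induction hypothesis gives $\mathsf o\models C_j$ for all $j$, so $@(a_i,\vec{\mathsf o})\models\langle k\rangle$. In both cases a subterm of $\mathsf f\{\vec a\}$ has a reduction of length $k$.
- **(Rule).** We have $a_i\models\ell_i[\Delta]$. By induction on the patterns and by linearity, there is $\theta'\models\Delta$ with $a_i\to^*\ell_i\theta'$ for all $i$. Then $\mathsf f(\vec a)\to^+[\![r]\!]\theta'$, and $[\![r]\!]\theta'\models b'$ by the induction hypothesis. At least one step is taken, so $\mathsf f(\vec a)\models b$. ∎

By Lemma 2.8(4), the term $[\![t]\!]$ has arbitrarily long reductions. Since $\to$ is finitely branching, it is non-terminating by König's lemma. So is $\mathsf{ev}(\mathit{code}(t),\vec{\mathsf{empty}})$, which reduces to it.

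### B.2 From $\mathit{FO}(\mathcal R)$ to $\mathcal R$

Every sort is inhabited, so it suffices to consider first-order terms without variables. No defined symbol returns a code, an index or a stack. Codes and indices are therefore constructor terms, and stacks are lists of terms.

**Unfolding.** We map each first-order term $a$ of sort $\iota$ or $[\sigma]$ to a closed term $|a|$ of type $\iota$ or $\sigma$:
$$|\mathsf f(\vec a)|=\mathsf f\,|\vec a|,\quad|@(a,\vec c)|=|a|\,|\vec c|,\quad|\mathsf{keep}(a,c)|=|a|,\quad|\mathsf L_s(\vec a)|=s[\vec y:=|\vec a|].$$
The term $|\mathsf{get}(I,E)|$ is the unfolding of the selected entry, or $\bot$ if there is none. The term $|\mathsf{ev}(P,\vec E)|$ is the term coded by $P$, with its free indices looked up in $\vec E$ in the same way. The term $|\mathsf{clo}(P,\vec E)|$ is defined likewise, below the binders $\vec x$.

We have $|[\![u]\!]\theta|=u|\theta|$. By inspection, the closure rules and the interpreter preserve $|\cdot|$, and an instance of a main rule unfolds to a $\Rightarrow$-step. By (S), $a\to a'$ implies $|a|\Rightarrow^*|a'|$.

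**Minimal terms.** Suppose that $\mathit{FO}(\mathcal R)$ has a non-terminating term. As usual [1], there is an infinite sequence $a_0,a_1,\dots$ of non-terminating terms whose strict subterms terminate, with these properties:

- $a_0$ is a subterm of the given term;
- $a_n$ reduces below the root to $l_n\theta_n$, for some rule $l_n\to r_n$;
- $a_{n+1}=p_n\theta_n$ for a non-variable subterm $p_n$ of $r_n$.

A term with root $\mathsf{keep}$ or $\mathsf{get}$ terminates if its arguments do. So the root of each $a_n$ is a defined symbol of $\mathcal R$, or $@$, or $\mathsf{ev}$.

In a right-hand side, such a root is reached only by passing through arguments of $\mathsf{keep}$ and base-type arguments of symbols in $\mathcal F_0$. Under $|\cdot|$, passing to the first argument of $\mathsf{keep}$ changes nothing. Passing to its second argument, or to a base-type argument of a symbol, is a $\rhd$-step. Hence
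$$|a_n|\ (\Rightarrow\cup\rhd)^*\ |a_{n+1}|.$$
Call $n$ *productive* if $l_n\to r_n$ is a main rule or the path to $p_n$ involves a $\rhd$-step. For productive $n$, at least one step is taken above. If infinitely many $n$ are productive, then $|a_0|$ is non-terminating by Lemma 2.6.

**Infinitely many indices are productive.** Suppose that, from some point on, no index is productive. Then $r_n$ is not of the form $\mathsf f\{\vec a\}$: otherwise $p_n=\mathsf f(\vec a)$, and $n+1$ would be productive. So $r_n$ has root $@$ or $\mathsf{ev}$, and $p_n=r_n$.

We turn this tail into an infinite β-reduction. Take a fresh sort with a constant $\bullet$, and give every variable and every argument one extra parameter of that sort:
$$(\lambda\vec x.u)^\bullet=\lambda d\,\vec x.u^\circ,\qquad(h\,s_1\cdots s_n)^\circ=h\bullet s_1^\bullet\cdots s_n^\bullet .$$
Here $h$ is a variable or a functional meta-variable. For all other base-type terms put $u^\circ=\bot$. The results are simply typed, and they contain no base-type meta-variables.

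Define $\|a\|$ like $|a|$, but without β-normalising, and with the following changes:

- closures use $s^\bullet$ in place of $s$;
- $\mathsf{ev}$ uses $u^\circ$ in place of the coded term $u$;
- $\|@(a,\vec c)\|=\|a\|\bullet\|\vec c\|$.

A step below the root of a term in the tail is either a $\mathsf{get}$-step, or lies inside an argument of some $\mathsf L_s$ that stands for a base-type meta-variable. Neither kind changes $\|\cdot\|$. A root step on $\mathsf{ev}$ does not change it either, and is followed by a root step on $@$. Every root step on $@$ gives at least one β-step. So we obtain an infinite β-reduction of a simply typed term, which is impossible.

This proves the first claim of Thm. 3.4. If the given term is $\mathsf{ev}(\mathit{code}(t),\vec{\mathsf{empty}})$, then $a_0$ is that term and $|a_0|=t$. Together with B.1, this proves the second claim. ∎

## C Growing systems

Throughout this appendix, $\mathcal R$ is growing.

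### C.1 Generations

A root step now substitutes some of the arguments $s_i$, unchanged, into $r$. The reductions to non-variable patterns serve only as tests. So along a descent, subterms are copied and instantiated but never rewritten.

Give the symbols of the first term of a descent *generation* $0$. If a root step contracts a symbol of generation $g$, give the symbols of $r$ generation $g+1$.

**Lemma C.1.** *Every descent contracts symbols of arbitrarily high generation.*

*Proof.* Suppose that all contracted symbols have generation below $j$. By downward recursion on $g<j$, replace each defined symbol $\mathsf f$ of generation $g$ by
$$\lambda\vec x.\ \mathsf z\ r_1\cdots r_q\ \vec x .$$
Here $\mathsf z$ is a fresh symbol and $r_1,\dots,r_q$ are the right-hand sides for $\mathsf f$. Their meta-variables are renamed to the corresponding $x_i$, and their symbols are replaced as symbols of generation $g+1$.

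After normalisation, every step of the descent has become a $\rhd$-step over the extended signature. But $\rhd$ is well-founded. ∎

**Termination of Ex. 2.3.** A symbol $\mathsf t$ of positive generation occurs as $\mathsf t\,(F\,\mathsf a)\,F$. No defined symbol has result sort $\kappa$, so $F\,\mathsf a\Rightarrow^*\mathsf c$ forces $F=\lambda y.\mathsf c$. The contractum is then $\mathsf d\,\mathsf c$. Hence no symbol of generation above $2$ is contracted. By Lemmas C.1, 2.6 and 2.4, the system terminates.

### C.2 Finitely many behaviours

For a non-variable subpattern $p$ of an argument of a left-hand side, let $\bar p$ be the only element of $p[\emptyset]$. The *finitary* behaviours are built with $\rightarrowtail$ from these shapes and a new base behaviour $\infty$. Each type has finitely many of them.

For a set $\Theta$ of finitary behaviours of symbols, let $\vdash_\Theta$ be generated by $\Theta$, (Var), (Abs) and (App). This relation is decidable by recursion on the term. Parts (1) and (2) of Lemma 2.8 hold for it, with the same proofs.

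Below, $\Delta$ is empty outside the meta-variables of the right-hand side $r$ in question. Since $\mathcal R$ is growing, $\ell_i[\Delta]$ is then either $\Delta(\ell_i)$ or $\{\bar\ell_i\}$, so it is finitary. We compute the following sets.

- $\Theta_{\rm sh}$ is the least set closed under the finitary instances of (Shape) and (Rule) that do not mention $\infty$.
- $\Theta_{\rm sub}$ is the least set closed under (Sub), with $\infty$ in place of $\langle k\rangle$.
- $\Theta_0$ contains $\mathsf f:\vec B\rightarrowtail\infty$ for every defined $\mathsf f$ and all finitary $\vec B$.
- $\Theta_{j+1}$ contains $\mathsf f:\ell_1[\Delta]\rightarrowtail\dots\rightarrowtail\ell_n[\Delta]\rightarrowtail\infty$ whenever $\mathsf f\,\vec\ell\Rightarrow r$ is a rule and $\Delta\vdash_j r:\infty$.

Here $\vdash_j$ uses $\Theta_{\rm sh}\cup\Theta_{\rm sub}\cup\Theta_j$. The sets $\Theta_j$ decrease, so we can find $m$ with $\Theta_m=\Theta_{m+1}$.

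**Lemma C.2.** *Let $s$ be closed. If $s$ reduces to an instance of $p$, then $s:\bar p$ is derivable from $\Theta_{\rm sh}$. Conversely, if $\vdash_m s:\bar p$, then $s$ reduces to an instance of $p$.*

*Proof.* Every instance of $p$ has the behaviour $\bar p$ by (Shape). The proof of Lemma 2.8(3) stays within the $\infty$-free finitary fragment. This gives the first claim.

For the second, let every closed base-type term *satisfy* $\infty$. Let it satisfy $\bar p$ if it reduces to an instance of $p$. Let a closed term satisfy $B\rightarrowtail b$ if it maps closed terms satisfying $B$ to terms satisfying $b$. The clauses (Var), (Abs) and (App) are sound for satisfaction. The elements of $\Theta_{\rm sub}\cup\Theta_m$ hold trivially, since they end in $\infty$. The elements of $\Theta_{\rm sh}$ hold by induction on its construction, using left-linearity. ∎

**Lemma C.3.** *A ground term $t$ is non-terminating iff $\vdash_m t:\infty$.*

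*Proof.* Suppose that $t=\mathsf f\,\vec s$ has the behaviour $\infty$. There are two cases for the behaviour used for $\mathsf f$.

- It lies in $\Theta_{\rm sub}$. Then some $s_i\,\vec\bot$ has the behaviour $\infty$.
- It lies in $\Theta_m=\Theta_{m+1}$. Then $\Delta\vdash_m r:\infty$ and $s_i:\ell_i[\Delta]$ for some rule. By Lemma C.2 and linearity, there is a root step to some $r\gamma$. By Lemma 2.8(1,2), $r\gamma:\infty$.

Repeating this argument gives a descent.

Conversely, take a descent from $t$. By Lemma C.1, it reaches a first term $\mathsf f\,\vec s$ whose head has generation $m$ and is about to be contracted. In this finite prefix, allow a symbol of generation $g$ the behaviours in $\Theta_{\rm sh}\cup\Theta_{\rm sub}\cup\Theta_{m-g}$. The last term has the behaviour $\infty$ by $\Theta_0$. We propagate $\infty$ backwards.

For a $\rhd$-step we use $\Theta_{\rm sub}$, as in Lemma 2.8(4).

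Consider a root step on a symbol of generation $g<m$, with $r\gamma:\infty$. Lemma 2.8(1,2) provides $\Delta$ with $\Delta\vdash_{m-g-1}r:\infty$ and $\gamma(Z):\Delta(Z)$. By Lemma C.2, $s_i:\bar\ell_i$ for every non-variable $\ell_i$. The behaviour required of the head lies in $\Theta_{m-g}$ by definition.

All symbols of $t$ have generation $0$, so $\vdash_m t:\infty$. ∎

**Proof of Thm. 4.4.** The first claim is Lemma C.3.

For the second, regard the symbols occurring in $\mathcal B$ as symbols of $\mathcal R$. Let the *value* of a closed term be its type together with its set of behaviours under $\vdash_m$. The application of $s$ to $t$ is the normal form of $\lambda\vec y.s\,t\,\vec y$. By Lemma 2.8(1,2), its value is computable from the values of $s$ and $t$.

Only finitely many types, and so finitely many values, arise from $\mathcal B$. We compute all of them by saturation. By Lemma C.3, it remains to check whether some value of base type contains $\infty$. ∎

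## D Undecidability

Let $\mathcal R$ be the system of Sec. 4.3. It has all the properties listed in Thm. 4.6. We show that it is non-terminating iff $0^n\leadsto^*1^n$ for some $n\ge1$.

Let $z_1,z_2,\dots$ be variables of sort $\mathsf{sel}$. For $i\ge0$, let $\theta_i(z_j)$ be $\mathsf{lt}$, $\mathsf{eq}$ or $\mathsf{gt}$ according as $i<j$, $i=j$ or $i>j$. Consider terms over $\mathcal F_0$ whose free variables are among $z_1,\dots,z_n$, where $n\ge1$.

- A term $v:\mathsf{sym}$ *spells* $w\in\Sigma^n$ if $v\theta_0,\dots,v\theta_{n+1}$ reduce to $\mathsf{beg},w_1,\dots,w_n,\mathsf{end}$, respectively.
- A term $u:\mathsf{res}$ is *$n$-good* if $u\theta_0,\dots,u\theta_{n+1}$ reduce to $\mathsf{first},\mathsf{inner},\dots,\mathsf{inner},\mathsf{last}$, respectively.

No defined symbol has result sort $\mathsf{sel}$. So an argument of that sort which matches different constants under different $\theta_i$ must be one of the variables $z_j$.

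**Lemma D.1.** *A word $w\in\Sigma^n$ is spelled by some term iff $0^n\leadsto^*w$.*

*Proof.* The term $\mathsf{init}\ z_1\ z_n$ spells $0^n$. If $v'$ spells $w'$, and $\rho$ rewrites $w'$ to $w$ at positions $j,j+1$, then $\mathsf{step}_\rho\ z_j\ z_{j+1}\ v'$ spells $w$. This gives one direction.

Conversely, let $v$ spell $w$. We use induction on $v$. Since $v\theta_0$ and $v\theta_{n+1}$ reduce to different constants, the head of $v$ is $\mathsf{init}$ or some $\mathsf{step}_\rho$. In the first case $w=0^n$.

Let $v=\mathsf{step}_\rho\ s\ s'\ v'$ with $\rho=(ab\leadsto cd)$. The result $\mathsf{beg}$ forces both $s$ and $s'$ to be $\mathsf{lt}$ under $\theta_0$. The result $\mathsf{end}$ forces both to be $\mathsf{gt}$ under $\theta_{n+1}$. So $s=z_j$ and $s'=z_k$ for some $j,k$.

Under $\theta_j$, the first argument is $\mathsf{eq}$, so the second must be $\mathsf{lt}$. Hence $j<k$. Under $\theta_{j+1}$, the first argument is $\mathsf{gt}$, so the second cannot be $\mathsf{lt}$. Hence $k=j+1$.

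The rules now show that $w_jw_{j+1}=cd$, and that $v'$ spells the word obtained from $w$ by putting $ab$ at these positions. The induction hypothesis completes the proof. ∎

**Lemma D.2.** *A $1$-good term exists iff $0^n\leadsto^*1^n$ for some $n\ge1$.*

*Proof.* By the rules for $\mathsf{fin}$, the term $\mathsf{fin}\ v$ is $n$-good iff $v$ spells $1^n$.

The substitutions $\theta_{n+1}$ and $\theta_{n+2}$ agree on $z_1,\dots,z_n$. They map $z_{n+1}$ to $\mathsf{eq}$ and $\mathsf{gt}$, respectively, while each $\theta_i$ with $i\le n$ maps it to $\mathsf{lt}$. So, by the rules for $\mathsf{split}$, $\mathsf{pass}$ and $\mathsf{both}$, and by (S), the term $\mathsf{split}\ z_n\ (\lambda z_{n+1}.u')$ is $n$-good iff $u'$ is $(n+1)$-good.

If $0^n\leadsto^*1^n$, then these two facts and Lemma D.1 produce a $1$-good term.

Conversely, we show by induction on $u$ that if $u$ is $n$-good, then $0^{n'}\leadsto^*1^{n'}$ for some $n'\ge n$. The instances of $u$ yield both $\mathsf{first}$ and $\mathsf{last}$. So the head of $u$ is not a constant, a $\bot$-symbol, $\mathsf{pass}$ or $\mathsf{both}$.

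If $u=\mathsf{fin}\ v$, we apply Lemma D.1. Otherwise $u=\mathsf{split}\ s\ (\lambda z_{n+1}.u')$. Then $s$ is $\mathsf{gt}$ under $\theta_{n+1}$, and is $\mathsf{lt}$ or $\mathsf{eq}$ under $\theta_n$. So $s=z_n$. Hence $u'$ is $(n+1)$-good, and the induction hypothesis applies. ∎

**Proof of Thm. 4.6.** If $u$ is $1$-good, then $\mathsf{run}\ \mathsf{first}\ \mathsf{inner}\ \mathsf{last}\ (\lambda z_1.u)$ reduces to itself in at least one step.

Conversely, suppose that $\mathcal R$ is non-terminating. By Lemmas 2.4, 2.6 and C.1, some descent contracts a symbol of generation $2$. The only defined symbols in right-hand sides are $\mathsf{pass}$, $\mathsf{both}$ and $\mathsf{run}$, and the rules for the first two introduce no defined symbols. So a symbol $\mathsf{run}$ of generation $1$ is contracted. It occurs as $\mathsf{run}\ (F\ \mathsf{lt})\ (F\ \mathsf{eq})\ (F\ \mathsf{gt})\ F$ with $F$ closed. Hence $F\ z_1$ is $1$-good.

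Lemma D.2 completes the reduction. ∎
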